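\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand\TT{\mathbb{T}}
\newcommand\Sm{\mathbb{S}}
\newcommand\Am{\mathbb{A}}
\newcommand\Km{\mathbb{K}}
\newcommand\LL{\mathbf{L}}
\newcommand\UU{\mathbf{U}}
\newcommand\One{\mathbf{1}}
\newcommand\Fol{\mathcal{F}}
\newcommand\Dol{\mathcal{D}}
\newcommand\Iol{\mathcal{I}}
\newcommand\Bol{\mathcal{B}}
\newcommand\Eol{\mathcal{E}}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\at{\mathrm{at}}
\newcommand\co{\mathrm{c}}
\newcommand\si{\mathrm{s}}
\newcommand\ac{\mathrm{ac}}
\newcommand\supp{\operatorname{supp}}

\begin{document}
\title{Dynamics of the exponential linear map beyond the $e$-cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the exponential of a convolution which describes maximum weight matchings in a sparse random graph with connectivity $\lambda$ and weight distribution $\mu$. Gamarnik, Nowicki and \'Swirszcz proved that this map has a globally attracting fixed point for $\lambda<e$. We prove that it has one whenever $\lambda p\le e$, where $p$ is the total mass of the atoms of $\mu$, and that this is sharp for every $p$. The result follows from a necessary and sufficient criterion, valid for all $\lambda$ and $\mu$, which is explicit when $\mu$ has one atom. The convergence is exponentially fast if $\lambda s<e$, where $s$ is the mass of the singular part of $\mu$, hence for every $\lambda$ if $\mu$ has a density. On the other hand, for every $\lambda>e$ there are atomless measures for which it is arbitrarily slow. We also express the limit weight of the matching by a variational formula, for every $\lambda$ and every integrable $\mu$.
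\end{abstract}

\section{Introduction}
When a recursion on a random tree is read as a dynamical system on distribution functions, the boundary condition becomes the initial point of a trajectory. A globally attracting fixed point then means that the root is insensitive to a remote boundary, and the speed of attraction measures the decay of correlations. For maximum weight matchings such an attractor exists whenever the connectivity is smaller than $e$ \cite{GNS04}. Here we ask what happens for larger connectivity. It turns out that only the atoms of the weight distribution can destroy the attractor, and only its singular part can destroy the exponential speed.

\subsection*{Definitions and main results}
Let $\mu$ be a probability measure on $[0,\infty)$, let $\lambda>0$ and $\nu=\lambda\mu$. Let $\Fol$ be the set of Borel functions $G:[0,\infty)\to[0,1]$, and $\Dol$ the subset of nondecreasing ones. Functions on $[0,\infty)$ are extended by zero to the negative half-line. Put
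\[
\Psi G(x)=\int G(z-x)\,d\nu(z),\qquad \TT G(x)=\exp(-\Psi G(x))\quad(x\ge0).
\]
For $\mu$ supported in $[0,1]$ this is the map of \cite{GNS04}. We say that $\TT$ \emph{has a global attractor} if it has a fixed point $F$ such that $\TT^nG\to F$ pointwise for all $G\in\Fol$.

We split $\nu$ into its atomic and atomless parts, and into its singular and absolutely continuous parts:
\[
\nu=\nu_\at+\nu_\co=\nu_\si+\nu_\ac .
\]
The corresponding operators are $\Psi_\at,\Psi_\co,\Psi_\si,\Psi_\ac$. The masses of $\nu_\at$ and $\nu_\si$ are denoted by $\lambda p$ and $\lambda s$, so that $0\le p\le s\le1$. The results are the following.
\begin{itemize}
\item Theorem~\ref{thm:criterion} is the exact criterion. Freeze the atomless part of $\TT$ at any nondecreasing fixed point. Then $\TT$ has a global attractor if and only if the remaining, purely atomic, map has one.
\item Theorem~\ref{thm:cutoff} is the general $e$-cutoff. If $\lambda p\le e$, there is a global attractor and the convergence is uniform. This covers every $\lambda$ for every atomless $\mu$.
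\item Theorem~\ref{thm:exp} gives exponential convergence if $\lambda s<e$, and also if $\lambda s=e$ and $\nu_\si$ is not a point mass.
\item Theorem~\ref{thm:slow} shows that for every $\lambda>e$ the convergence can be arbitrarily slow for an atomless $\mu$.
\item Theorem~\ref{thm:one} solves the case of one atom, at a point $a>0$: there is a global attractor if and only if $\lambda pF(a/2)\le1$. It follows that the bounds on $\lambda p$ and $\lambda s$ are sharp, and that the set of $\lambda$ with a global attractor need not be an interval.
\end{itemize}
For several atoms and $\lambda p>e$, Theorem~\ref{thm:criterion} is a reduction and not a closed formula. For purely atomic $\mu$ it gives no information.

\subsection*{Applications to maximum weight matching in sparse random graphs}
Join each pair of $n$ nodes independently with probability $\lambda/n$, and give the edges independent weights with law $\mu$. Let $M_\mu(n,\lambda)$ be the largest weight of a matching. Up to its values at jumps, $\TT G$ is the distribution function of $\max(0,\max_{i\le K}(W_i-X_i))$, where $K$ is Poisson with mean $\lambda$, $W_i\sim\mu$, $X_i\sim G$, and all are independent. This is the recursion for the gain brought by the root to the optimal matching of a Poisson Galton--Watson tree.

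Karp and Sipser \cite{KS} treated constant weights and found the threshold $e$; see \cite{BLS} for other degree distributions. Gamarnik, Nowicki and \'Swirszcz obtained the attractor for $\lambda<e$ and all $\mu$, and for all $\lambda$ when $\mu$ is uniform or exponential \cite{GNS04,GNS06}. Enriquez, Liu, M\'enard and Perchet \cite{ELMP24} found the local limit of the matching for atomless integrable weights without proving attraction. They also proved uniqueness of the fixed point if $\mu$ is, in addition, not entirely singular near the top of its support.

The closest result to ours is that of Kang and Liu \cite{KL}. They prove uniqueness for the second iterate, and hence correlation decay, for atomless $\mu$ whose support is locally convex below its maximum. They allow vertex weights and general degree distributions, which we do not consider. Their theorems exclude atoms and give no rate. Exponential rates were obtained by Lam and Sen \cite{LS} for exponential weights on trees of bounded degree, and in \cite{ELMP26}, when $\lambda<e$, for the heaviest matching of maximal size. For Poisson degrees we remove all conditions on the support, admit atoms up to the sharp threshold, and determine which rates are possible.

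For the graph itself we obtain a formula which requires neither an attractor nor the absence of atoms.

\begin{thm}[\textbf{Probabilistic version}]\label{thm:graph}
For every $\lambda>0$ and every $\mu$ with finite mean,
\[
\lim_{n\to\infty}\frac{\E M_\mu(n,\lambda)}n=\min_{H\in\Dol}\int_0^\infty\Bigl(1-H+H\ln H+\tfrac12H\,\Psi H\Bigr)dx .
\]
If $\TT$ has a global attractor $F$, in particular if $\lambda p\le e$, the limit equals $\int_0^\infty(1-F+\frac12F\ln F)\,dx$.
\end{thm}

\subsection*{Outline of the paper}
\begin{itemize}
\item In Section~\ref{sec:atoms} we prove the criterion and the cutoff. We use the sliding method of Berestycki and Nirenberg \cite{BN}; compare \cite{BFRW} for convolution equations.
\item In Section~\ref{sec:exp} we prove exponential convergence. The derivative of $F$ serves as a supersolution of the linearized equation, an idea close to one of W\"astlund \cite{W}.
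\item In Section~\ref{sec:var} we introduce the variational principle and prove Theorem~\ref{thm:graph}.
\item In Section~\ref{sec:slow} we construct slowly converging systems by splitting atoms repeatedly. The mechanism is the pinning of a front by a lattice, known from the Frenkel--Kontorova model \cite{AL}. Infinitesimal perturbations of constant weights appear in \cite{ELMP26}, and uniqueness of convolution square roots is used for a related recursion in \cite{MMX}.
\item Section~\ref{sec:examples} contains the examples.
\end{itemize}

\section{The global attractor and the atoms of $\mu$}\label{sec:atoms}
\subsection*{Monotonicity properties}
We begin with the monotone scheme of \cite{GNS04}. The map $\TT$ reverses order and preserves $\Dol$. Moreover $\TT G\ge e^{-\lambda}$, and $\TT G(x)\to1$ as $x\to\infty$. Put
\[
\UU_n=\TT^{2n}\One,\qquad\LL_n=\TT^{2n+1}\One,\qquad\Delta_n=\|\UU_n-\LL_n\|_\infty .
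\]
Then $\LL_n\le\TT^kG\le\UU_n$ for all $G\in\Fol$ and $k>2n$. The monotone limits $\LL_n\uparrow\LL$ and $\UU_n\downarrow\UU$ satisfy $\TT\LL=\UU$ and $\TT\UU=\LL$. So there is a global attractor exactly when $\LL=\UU$. The weaker property that $\LL=\UU$ almost everywhere (a.e., for Lebesgue measure) expresses convergence in distribution.

By Fubini's theorem $\TT$ preserves a.e.\ equality, and $\int G\,\Psi H\,dx=\int H\,\Psi G\,dx$ for $G,H\ge0$. For $G\in\Dol$ the function $\Psi_\co G(x)=\int\nu_\co[x+y,\infty)\,dG(y)$ is uniformly continuous.

With pointwise convergence, $\Dol$ is compact, convex and first countable (Helly's space), and $\TT$ is continuous on it by dominated convergence. By the Schauder--Tychonoff theorem $\TT$ has a fixed point in $\Dol$. Fix any such point $F$ and define the \emph{frozen map}
\[
\Sm G=h\exp(-\Psi_\at G),\qquad h=\exp(-\Psi_\co F).
\]
It also reverses order and fixes $F$. Let $\LL^*\le F\le\UU^*$ be its two limit functions.

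\begin{lem}\label{lem:comp}
Let $f,g\in\Fol$. If $g\le\TT f$ and $f\ge\TT g$, then $g\le\UU$ and $f\ge\LL$. The same holds for $\Sm,\UU^*,\LL^*$.
\end{lem}
\begin{proof}
We have $g\le\UU_0$. If $g\le\UU_n$, then $f\ge\TT g\ge\LL_n$, and so $g\le\TT f\le\UU_{n+1}$.
\end{proof}

\subsection*{Freezing the atomless part}
\begin{thm}[\textbf{Exact criterion}]\label{thm:criterion}
For all $\lambda$ and $\mu$, we have $\LL=\UU$ if and only if $\LL^*=\UU^*$. The same equivalence holds for equality almost everywhere.
\end{thm}
\begin{proof}
Since $\LL^*\le F\le\UU^*$, we have $\TT\LL^*\ge\Sm\LL^*=\UU^*$ and $\TT\UU^*\le\Sm\UU^*=\LL^*$. Lemma~\ref{lem:comp} gives $\LL\le\LL^*\le\UU^*\le\UU$, which proves one direction.

Assume now that $\LL^*=\UU^*$ a.e. We may suppose $\nu_\co\ne0$, and we put $b=\sup\supp\nu_\co\le\infty$. Let $(P_1,Q_1)=(\UU,F)$ and $(P_2,Q_2)=(F,\LL)$. With indices modulo $2$, we have $P_{i+1}=\TT Q_i$ and $Q_{i+1}=\TT P_i$. For $t\ge0$ put
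\[
d_i^t(x)=Q_i(x+t)-P_i(x),\qquad\Gamma_i^t(x)=\Psi_\co Q_i(x)-\Psi_\co P_i(x+t).
\]
The function $d_i^t$ vanishes on $(-\infty,-t)$ and is positive on $[-t,0)$. Also $\Gamma_i^t(x)=\int d_i^t(z-x-t)\,d\nu_\co(z)$, and
\begin{equation}\label{eq:slide}
\ln\frac{Q_{i+1}(x+t)}{P_{i+1}(x)}=\int d_i^t(z-x-t)\,d\nu(z)\qquad(x\ge0).
\end{equation}
Call $t$ \emph{admissible} if $d_1^t,d_2^t\ge0$ a.e. As $P_i,Q_i$ are monotone, these inequalities then hold off a countable set, and so $\Gamma_i^t\ge0$. The admissible $t$ form a closed set. We shall show that $0$ is admissible.

\emph{Step 1: admissible shifts exist.} Fix $R$ with $\nu[R,\infty)\le1/4$. We claim that $t$ is admissible as soon as $d_1^t,d_2^t\ge0$ a.e.\ on $[0,R]$. Let $D$ be the essential supremum of the negative parts of $d_1^t,d_2^t$. For a.e.\ $x>R$ the right side of \eqref{eq:slide} is at least $-D/4$, since only $z\ge x$ contribute. As $P-Q\le\ln(P/Q)$ for $0<Q\le P\le1$, we get $D\le D/4$, and the claim follows.

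It applies to all large $t$. Indeed, if $\nu$ has bounded support then $Q_i(t)=1$ for large $t$. Otherwise $P_i(R)<1=\lim_{t\to\infty}Q_i(t)$.

\emph{Step 2: if $t>0$ is admissible, then $\Gamma_i^t>0$ on $[0,b)$.} We omit the superscript $t$. Suppose that $x\ge0$ and $\Gamma_i(x)=0$. Then $d_i(z-x-t)=0$ for $\nu_\co$-almost every $z$, and in particular $\nu_\co[x,x+t)=0$. If $y\ge0$ and $d_i(y)=0$, then \eqref{eq:slide} gives $\int d_{i+1}(z-y-t)\,d\nu(z)=0$. For all but countably many $y$ the atomic part of this integral is nonnegative, and then $\Gamma_{i+1}(y)=0$. Since $\nu_\co$ is atomless and $\Gamma_{i+1}$ is continuous, we conclude:
\begin{equation}\label{eq:prop}
\Gamma_i(x)=0,\ \ z\in\supp\nu_\co,\ \ z>x\quad\Longrightarrow\quad z\ge x+t,\ \ \Gamma_{i+1}(z-x-t)=0 .
\end{equation}
Let $x<b$. The support of $\nu_\co$ has no isolated points, so it contains points $z,z'$ with $x<z'<z<z'+t$. Apply \eqref{eq:prop} to $x$ and $z$, and then to $y=z-x-t$ and $z'>y$. We find that $x-(z-z')$ is again a nonnegative zero of $\Gamma_i$. This can be repeated indefinitely with the same $z,z'$, which is absurd.

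\emph{Step 3: sliding.} Suppose that the least admissible shift $t_0$ is positive. For $t<t_0$ and $y\ge0$ put $g(y)=\UU(y-t)$ and $f(y)=\LL(y+t)$. We have $\Psi_\at f(y)\le\Psi_\at\LL(y-t)$ and $\Psi_\at g(y)=\Psi_\at\UU(y+t)$. Hence $g=0$ on $[0,t)$, and
\begin{equation}\label{eq:sub}
g(y)\le e^{-\Gamma_2^t(y-t)}\,\Sm f(y)\quad(y\ge t),\qquad f(y)=e^{\Gamma_1^t(y)}\,\Sm g(y)\quad(y\ge0).
\end{equation}
Note that $\Gamma_i^t\to\Gamma_i^{t_0}$ uniformly as $t\to t_0$.

Let first $b<\infty$. For $x\ge b-t$ we have $\Psi_\co P_i(x+t)=0$, so $\Gamma_i^t(x)\ge0$. On $[0,b-t_0/2]$ Step 2 gives $\Gamma_i^t>0$ for $t$ near $t_0$. For such $t$ we thus have $g\le\Sm f$ and $f\ge\Sm g$. By Lemma~\ref{lem:comp} and our assumption, $g\le F\le f$ a.e. So $t$ is admissible, a contradiction.

Let now $b=\infty$ and $R'=R+t_0$. By Step 2 there is $\gamma>0$ with $\Gamma_i^{t_0}\ge2\gamma$ on $[0,R']$. Put $\varepsilon=\min(1/2,\gamma/(4\lambda))$. Take $t$ so near $t_0$ that $\Gamma_i^t\ge\gamma$ on $[0,R']$ and $\Gamma_i^t\ge-\varepsilon$ everywhere. On $(R',\infty)$ replace $g$ by $e^{-2\varepsilon}g$ and $f$ by $\min(1,e^{2\varepsilon}f)$. Each function changes by at most $4\varepsilon$. So $\ln\Sm f$ and $\ln\Sm g$ change by at most $\gamma$ on $[0,R']$, and by at most $\varepsilon$ on $(R',\infty)$. By \eqref{eq:sub} the modified pair satisfies $g\le\Sm f$ and $f\ge\Sm g$. Therefore $g\le F\le f$ a.e.\ on $[0,R']$, and $t$ is admissible by Step 1. This is again a contradiction.

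Thus $0$ is admissible, and $\LL=F=\UU$ off a countable set. It follows that $\Psi_\co\LL=\Psi_\co F=\Psi_\co\UU$, so $\Sm\LL=\UU$ and $\Sm\UU=\LL$. Lemma~\ref{lem:comp} gives $\LL^*\le\LL\le\UU\le\UU^*$. This proves also the statement on equality everywhere.
\end{proof}

\begin{thm}[\textbf{The $e$-cutoff for the atomic mass}]\label{thm:cutoff}
If $\lambda p\le e$, then $\TT$ has a global attractor and $\Delta_n\to0$.
\end{thm}
\begin{proof}
Consider the continuous function
\[
\kappa(d)=\max_{y\ge0}\bigl(\exp(-ye^{-d})-\exp(-y)\bigr)=\max_{y\ge0}\int_0^dye^{-u}\exp(-ye^{-u})\,du .
\]
Since $we^{-w}<1/e$ for $w\neq1$, we have $e\kappa(d)<d$ for $d>0$. If $f,g\in\Fol$ and $g\le e^df$, then $\exp(-\Psi_\at f)-\exp(-\Psi_\at g)\le\kappa(d)$.

Let $d=\sup\ln(\UU^*/\LL^*)\le\lambda$. Then $\UU^*-\LL^*\le\kappa(d)$, and so
\[
\ln(\UU^*/\LL^*)=\Psi_\at(\UU^*-\LL^*)\le e\kappa(d).
\]
Hence $d=0$, and $\LL=\UU$ by Theorem~\ref{thm:criterion}.

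The functions $\Psi_\co(\UU_n-\LL_n)$ are continuous, vanish at infinity and decrease to zero. By Dini's theorem their suprema $\varepsilon_n$ tend to zero. Let $d_n=\sup\ln(\UU_n/\LL_n)$, a nonincreasing sequence. We have $\UU_{n+1}-\LL_{n+1}\le\TT\LL_n-\TT\UU_n\le\varepsilon_n+\kappa(d_n)$, and therefore
\[
d_{n+2}\le\sup\Psi(\UU_{n+1}-\LL_{n+1})\le\varepsilon_{n+1}+e(\varepsilon_n+\kappa(d_n)).
\]
So $d_\infty=\lim d_n$ satisfies $d_\infty\le e\kappa(d_\infty)$ and must be zero. Finally, $\Delta_n\le d_n$.
\end{proof}

\section{Exponential convergence and the singular part of $\mu$}\label{sec:exp}
In this section $\lambda s<e$, or $\lambda s=e$ and $\nu_\si$ is not a point mass. Theorem~\ref{thm:cutoff} applies, and $F$ is the attractor. On bounded Borel functions with the supremum norm consider the positive operators
\[
\Am=F\Psi=\Am_\si+\Km,\qquad\Am_\si=F\Psi_\si,\qquad\Km=F\Psi_\ac .
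\]
The operator $\Km$ is compact. Indeed, the image of the unit ball under $\Psi_\ac$ is equicontinuous, by continuity of translations in $L^1$, and is dominated by $\nu[x,\infty)$. We write $\rho(\cdot)$ for the spectral radius.

\begin{lem}\label{lem:sing}
$\rho(\Am_\si)<1$.
\end{lem}
\begin{proof}
We have $\Am_\si\One\le\lambda sF$ and $\Am_\si F\le F\Psi F=-F\ln F\le1/e$. Hence $\Am_\si^2\One\le\lambda s/e$, which settles the case $\lambda s<e$.

Let $\lambda s=e$. Choose $y$ and $\delta,\alpha>0$ such that both $[0,y]$ and $[y+\delta,\infty)$ have $\nu_\si$-mass at least $\alpha$. Put $u_n=1-\Am_\si^{2n}\One\ge0$, which equals $1$ on the negative half-line, and $m_n(x)=\inf_{(-\infty,x]}u_n$. For $x\ge0$,
\[
v_n(x):=eF(x)-\Am_\si^{2n+1}\One(x)=F(x)\int u_n(z-x)\,d\nu_\si(z)\ge\alpha F(x)\,m_n(y-x).
\]
Also $u_{n+1}\ge\Am_\si v_n$. Keeping only $z\ge y+\delta$ in the last integral operator gives $u_{n+1}(x)\ge\alpha^2e^{-2\lambda}m_n(x-\delta)$ for $0\le x\le y$. By induction $m_n(y)>0$ for some $n$. Then $\Am_\si^{2n+1}\One\le(e-\alpha m_n(y))F$, and so $\|\Am_\si^{2n+2}\|<1$.
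\end{proof}

\begin{lem}\label{lem:gap}
$\rho(\Am)<1$.
\end{lem}
\begin{proof}
Suppose that $\rho=\rho(\Am)\ge1$. We first find an eigenfunction, by the usual Krein--Rutman argument. By positivity, $\|(\zeta-\Am)^{-1}\|\le\|(r-\Am)^{-1}\One\|$ for $|\zeta|=r>\rho$, so the right side tends to infinity as $r\downarrow\rho$. The normalized functions $\phi_r\ge0$ proportional to $(r-\Am)^{-1}\One$ thus satisfy $\phi_r=(r-\Am_\si)^{-1}(\Km\phi_r+o(1))$. By compactness and Lemma~\ref{lem:sing}, a subsequence converges to some $\phi\ge0$ with $\|\phi\|=1$ and $\Am\phi=\rho\phi$.

Let $f\in L^1$ be the a.e.\ derivative of $F$ and $w$ the density of $\nu_\ac$. For $x\ge0$ and $\delta>0$,
\[
\ln\frac{F(x+\delta)}{F(x)}\ge\int_{z>x+\delta}\bigl(F(z-x)-F(z-x-\delta)\bigr)d\nu(z)+F(0)\,\nu[x,x+\delta).
\]
For a.e.\ $x$ the function $F$ is differentiable at $z-x$ for $\nu$-almost every $z$. Dividing by $\delta$ and using Fatou's lemma, we obtain $f/F\ge\Psi f+F(0)w$ a.e. We multiply by $\phi$ and integrate:
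\[
\infty>\int\frac{f\phi}F\,dx\ge\int f\,\Psi\phi\,dx+F(0)\int\phi w\,dx=\rho\int\frac{f\phi}F\,dx+F(0)\,\Psi_\ac\phi(0).
\]
Thus the continuous function $\psi=\Psi_\ac\phi\ge0$ vanishes at $0$.

Since $\rho\phi\ge F\psi$, the equality $\psi(x)=0$ implies $\psi(z-x)=0$ for all $z\in\supp\nu_\ac$ with $z>x$. Take $z<z'$ in this support and use the implication twice. If $0\le x<z$ and $\psi(x)=0$, we get $\psi(x+z'-z)=0$. We can choose $z$ arbitrarily near the supremum of the support (arbitrarily large if it is infinite), with $z'-z$ arbitrarily small. So $\psi$ vanishes up to this supremum, and it vanishes trivially beyond it. Hence $\Km\phi=0$ and $\Am_\si\phi=\rho\phi$, contrary to Lemma~\ref{lem:sing}.
\end{proof}

\begin{thm}[\textbf{Exponential convergence}]\label{thm:exp}
Let $\lambda s<e$, or let $\lambda s=e$ and $\nu_\si$ not be a point mass. There are $C<\infty$ and $\theta<1$ such that $\|\TT^nG-F\|_\infty\le C\theta^n$ for all $G\in\Fol$ and all $n$.
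\end{thm}
\begin{proof}
Choose $\varepsilon>0$ with $(1+\varepsilon)\rho(\Am)<1$. By Theorem~\ref{thm:cutoff}, $\UU_n\le(1+\varepsilon)F$ for large $n$. For these $n$,
\[
\UU_{n+1}-\LL_{n+1}\le\TT\LL_n-\TT\UU_n\le\UU_{n+1}\Psi(\UU_n-\LL_n)\le(1+\varepsilon)\Am(\UU_n-\LL_n),
\]
so $\Delta_n$ decays exponentially.
\end{proof}

\begin{rem}
Let $\mu$ be atomless. An edge of weight $W$ in the Poisson tree is selected when $W>X+X'$, where $X,X'$ are computed by the recursion in the two subtrees at its ends. For arbitrary boundary values at depth $2n+1$, each of $X,X'$ lies between two variables with distribution functions $\UU_n$ and $\LL_n$. So the probability that the decision depends on the boundary is at most $2\Delta_n$. Correlations therefore decay for all atomless weights, and exponentially for all weights with a density.
\end{rem}

\section{A variational principle}\label{sec:var}
Let $\mu$ have finite mean, and put $\eta(y)=1-y+y\ln y=\int_y^1\ln(1/u)\,du$. For $H\in\Fol$ and measurable $q:(0,1)\to[0,\infty)$ define
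\begin{align*}
\Iol_\nu(H)&=\int_0^\infty\bigl(\eta(H)+\tfrac12H\,\Psi H\bigr)dx,\\
\Bol_\nu(q)&=\int_0^1q(u)\ln\frac1u\,du+\frac12\iiint\bigl(z-q(u)-q(v)\bigr)_+\,du\,dv\,d\nu(z).
\end{align*}
If $q$ is nondecreasing and $H$ is its distribution function, then $\Bol_\nu(q)=\Iol_\nu(H)$ by Fubini's theorem.

\begin{lem}\label{lem:var}
The infima of $\Bol_\nu$, of $\Iol_\nu$ on $\Fol$, and of $\Iol_\nu$ on $\Dol$ have a common finite value $V(\nu)$, and they are attained. Every minimizer $H$ satisfies $H=\TT H$ a.e., and hence $\LL\le H\le\UU$ a.e.
\end{lem}
\begin{proof}
The nondecreasing rearrangement of $q$ does not increase $\Bol_\nu$, because $\ln(1/u)$ is decreasing. Given $H\in\Fol$ with $\Iol_\nu(H)<\infty$, put $q(u)=|\{x\ge0:H(x)<u\}|$. The first terms of $\Bol_\nu(q)$ and $\Iol_\nu(H)$ agree. The set of $x\in[0,z]$ with $H(x)\ge u$ and $H(z-x)\ge v$ has measure at least $(z-q(u)-q(v))_+$. Integrating in $u,v,z$ gives $\Bol_\nu(q)\le\Iol_\nu(H)$. So the three infima agree. They are at most $\Iol_\nu(\One)<\infty$, and they are attained by Helly's theorem and Fatou's lemma.

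The one-sided derivative of $\Iol_\nu$ at $H$ in the direction $(\TT H-H)\One_{[0,R]}$ is $\int_0^R(\TT H-H)(\ln H-\ln\TT H)\,dx$. It is negative (possibly $-\infty$) unless $H=\TT H$ a.e.\ on $[0,R]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We use the following result of \cite[Theorem 2]{GNS06}, in the form given in \cite[Corollary 1]{ELMP24}. If $\mu$ is atomless with finite mean and $F$ is the unique fixed point of $\TT^2$, then
\[
\lim_n\frac{\E M_\mu(n,\lambda)}n=\frac\lambda2\,\E\bigl[W\One_{\{W>X+X'\}}\bigr],
\]
where $W\sim\mu$ and $X,X'\sim F$ are independent.

For atomless $\mu$ the uniqueness holds by Theorem~\ref{thm:cutoff}. We have $\lambda\,\mathbb P(W-X'>x)=-\ln F(x)$, so the right side equals
\[
\frac\lambda2\,\E(W-X-X')_++\E\bigl[-X\ln F(X)\bigr].
\]
As $F$ is continuous on $[0,\infty)$, this is $\Bol_\nu(q)$ for the quantile function $q$ of $F$. By Lemma~\ref{lem:var} it equals $V(\nu)$.

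If $W$ is replaced by a variable $W'$ coupled with it, both $\E M_\mu(n,\lambda)/n$ and $V(\nu)$ change by at most $\frac\lambda2\E|W-W'|$. Approximation by atomless weights gives the first formula for all $\mu$. The second follows from Lemma~\ref{lem:var} and $\Psi F=-\ln F$.
\end{proof}

\section{Slow convergence for atomless measures}\label{sec:slow}
Throughout this section $\lambda>e$ is fixed, and all measures $\nu$ have mass $\lambda$. We shall show that certain lattice measures without a global attractor can be approximated by measures of the same kind with arbitrarily small atoms.

\subsection*{Lattice measures}
Let $\nu=\sum_{j=1}^Nc_j\delta_j$, and put $c_j=0$ for $j>N$. For $A,B\in[0,1]^N$ write $(\Psi B)_k=\sum_lc_{k+l-1}B_l$ and
\[
J_c(A,B)=\sum_k\bigl(\eta(A_k)+\eta(B_k)\bigr)+\langle A,\Psi B\rangle .
\]
Products and inequalities of vectors are understood coordinatewise. If $H=1$ on $[N,\infty)$, then
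\begin{equation}\label{eq:J}
\Iol_\nu(H)=\int_0^{1/2}J_c(A^\tau,B^\tau)\,d\tau,\qquad A^\tau_k=H(k-1+\tau),\quad B^\tau_k=H(k-\tau).
\end{equation}
So $V(\nu)=\frac12\min J_c$. Minimizing in each variable shows that the minimizers of $J_c$ are critical points: $A=e^{-\Psi B}$ and $B=e^{-\Psi A}$.

Call $\nu$ \emph{pinned} if $J_c$ has no minimizer with $A=B$. By \eqref{eq:J} and the proof of Lemma~\ref{lem:var}, this means that no integer-valued $q$ minimizes $\Bol_\nu$. The condition is open in $c$ and does not depend on the choice of $N$. We note two facts.
\begin{itemize}
\item If $\nu$ is pinned, then $\LL\ne\UU$ on a set of positive measure. Otherwise $\UU$, which is constant on each interval $(k-1,k)$, would be a minimizer by Lemma~\ref{lem:var}.
\item The measure $\lambda\delta_1$ is pinned. Its only critical point with $A=B$ has $\lambda A>1$, and the Hessian there is indefinite.
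\end{itemize}

Suppose that $c_1,\dots,c_N>0$. Then the minimizers are strictly ordered. Indeed, if $(A,B)$ and $(A',B')$ are minimizers, so are $(A\wedge A',B\vee B')$ and $(A\vee A',B\wedge B')$, since this exchange does not increase the sum of the two values of $J_c$. Further, if two critical points have $A\le A'$ and $A_k=A'_k$ for some $k$, then $B_1=B_1'$, and this forces $A=A'$. So distinct minimizers satisfy $A<A'$, $B>B'$, or the reverse inequalities. In particular, if $\nu$ is pinned, every minimizer has $A<B$ or $A>B$.

\begin{lem}\label{lem:nondeg}
Every pinned measure is a weak limit of pinned measures $\sum_{j\le N'}c'_j\delta_j$ such that all $c'_j>0$ and the Hessian of $J_{c'}$ is positive definite at every minimizer.
\end{lem}
\begin{proof}
By openness we may assume $c_1,\dots,c_N>0$. Regard $c$ as a point of the hyperplane $\sum_{j\le2N}c_j=\lambda$ in $\mathbb R^{2N}$, and $J_c$ as a function of $4N$ positive variables. The minimizers acquire the additional coordinates $A_k=B_k=1$ for $k>N$. We claim that $(A,B,c)\mapsto\nabla J_c(A,B)$ is a submersion at each of them.

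If not, there are a nonzero vector $(\phi,-\psi)$ in the kernel of the Hessian and a constant $\beta$ such that
\begin{equation}\label{eq:orth}
\sum_{k+l=j+1}(\phi_kB_l-A_k\psi_l)=\beta\qquad(1\le j\le2N).
\end{equation}
The kernel equations are $\phi=A\Psi\psi$ and $\psi=B\Psi\phi$. So $\phi_k=\psi_k=0$ for $k>N$. Since the Hessian is positive semidefinite, the Perron--Frobenius theorem shows that the other coordinates are nonzero.

The case $j=2N$ of \eqref{eq:orth} gives $\beta=\sum\phi_k-\sum\psi_k$. Multiplying \eqref{eq:orth} by $c_j$ and summing gives $\lambda\beta=\langle B,\Psi\phi\rangle-\langle A,\Psi\psi\rangle=-\beta$. Thus $\beta=0$, and the cases $j=1$ and $j=2N-1$ become
\[
\phi_1B_1=\psi_1A_1,\qquad\phi_N(1-B_N)=\psi_N(1-A_N).
\]
Substitute $\phi_N=c_NA_N\psi_1$, $\psi_N=c_NB_N\phi_1$, $A_N=e^{-c_NB_1}$ and $B_N=e^{-c_NA_1}$. The result is
\[
\frac{e^{c_NA_1}-1}{A_1}=\frac{e^{c_NB_1}-1}{B_1}.
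\]
Hence $A_1=B_1$, which is impossible for a pinned measure. This proves the claim.

The map is therefore a submersion for $c'$ near $c$ and $(A,B)$ in a neighborhood $\Omega$ of the compact set of minimizers. By the parametric form of Sard's theorem, for almost every such $c'$ all critical points of $J_{c'}$ in $\Omega$ are nondegenerate. If $c'$ is close to $c$ and has positive entries, it is pinned and its minimizers lie in $\Omega$.
\end{proof}

\subsection*{Splitting the atoms}
Let $\mathcal N$ be the set of all images of pinned measures under dilations of the half-line. Since a dilation conjugates the dynamics, for every measure in $\mathcal N$ we have $\LL\ne\UU$ on a set of positive measure.

\begin{prop}\label{prop:split}
For every $\varepsilon>0$, the measures in $\mathcal N$ whose atoms are all smaller than $\varepsilon$ are weakly dense in $\mathcal N$.
\end{prop}
\begin{proof}
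It suffices to approximate a measure $\nu=\sum_{j\le N}c_j\delta_j$ with the properties in Lemma~\ref{lem:nondeg}. It has finitely many minimizers. Among those with $A<B$, fix the one with the largest $A$. Then $(A,B)$ is the only minimizer $(A',B')$ with $A\le A'\le B'$.

Apply \eqref{eq:J} to a minimizer $H\in\Dol$. For a.e.\ $\tau<1/2$ the pair $(A^\tau,B^\tau)$ minimizes $J_c$ and $A^\tau\le B^\tau$. Hence $B_k\le B_k^\tau\le A_{k+1}^\tau\le A_{k+1}$. So the function equal to $A_k$ on $[k-1,k-\frac12)$, to $B_k$ on $[k-\frac12,k)$ and to $1$ on $[N,\infty)$ is a nondecreasing minimizer of $\Iol_\nu$. Its quantile function $q^0$ equals $k-\frac12$ on $I_k=(A_k,B_k)$, and takes integer values a.e.\ outside $I=\bigcup I_k$.

\emph{Step 1: the energy of a splitting.} A \emph{splitting} is a finitely supported array $\sigma_{j,i}\ge0$, where $1\le j\le N$ and $i\in\Z$, with $\sum_i\sigma_{j,i}=c_j$. The trivial splitting, concentrated on $i=0$, is denoted by $*$. For a large integer $m$ put
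\[
\nu_{m,\sigma}=\sum_{j,i}\sigma_{j,i}\,\delta_{mj+i}.
\]
After dilation by $1/m$ these measures converge weakly to $\nu$. It is enough to find $\sigma$ with all entries below $\varepsilon$ such that $\nu_{m,\sigma}$ is pinned for infinitely many $m$.

Let $\ell_j(u,v)=j-q^0(u)-q^0(v)\in\frac12\Z$. Let $\chi_\ell(y)$ be $y$, $y_+$ or $0$ according as $\ell>0$, $\ell=0$ or $\ell<0$. For bounded $r:(0,1)\to\mathbb R$ put
\[
\Eol_\sigma(r)=\int_0^1r(u)\ln\frac1u\,du+\frac12\sum_{j,i}\sigma_{j,i}\iint\chi_{\ell_j(u,v)}\bigl(i-r(u)-r(v)\bigr)\,du\,dv .
\]
We have $(m\ell+y)_+\ge m\ell_++\chi_\ell(y)$, with equality for $|y|\le m/2$. Therefore, whenever $mq^0+r\ge0$,
\begin{equation}\label{eq:expand}
\Bol_{\nu_{m,\sigma}}(mq^0+r)\ge mV(\nu)+\Eol_\sigma(r),
\end{equation}
with equality for fixed $r$ and large $m$. In particular $\Eol_*(r)\ge0$ if $r\ge0$ on $\{q^0=0\}$. Since $\chi_\ell$ is $1$-Lipschitz,
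\begin{equation}\label{eq:lip}
|\Eol_\sigma(r)-\Eol_{\sigma'}(r)|\le\sum_{j,i}|i|\,|\sigma_{j,i}-\sigma'_{j,i}| .
\end{equation}
If $\ell_j(u,v)=0$, then $u$ and $v$ lie both in $I$ or both outside. Hence
\[
\Eol_\sigma(r)=\Eol_\sigma(r\One_I)+\Eol_\sigma(r\One_{I^c})-\Eol_\sigma(0).
\]

We define three kinds of infima, all over bounded $r$ and all finite by \eqref{eq:lip}. Let $\Lambda(\sigma)=\inf\Eol_\sigma(r)$ over $r$ vanishing outside $I$. For $\theta\in\{0,\frac12\}$, let $\Lambda_\theta(\sigma)\ge\Lambda(\sigma)$ be the same infimum restricted to $r$ with values in $\Z+\theta$ on $I$. Let $\Lambda'(\sigma)=\inf(\Eol_\sigma(r)-\Eol_\sigma(0))$ over $r$ vanishing on $I$ and nonnegative on $\{q^0=0\}$.

The equality case of \eqref{eq:expand} gives $V(\nu_{m,\sigma})\le mV(\nu)+\Lambda+\Lambda'+o(1)$. Let $m/2\in\Z+\theta$. If $\Bol_{\nu_{m,\sigma}}$ has an integer-valued minimizer $q$, then $q$ is essentially bounded and $q-mq^0$ has values in $\Z+\theta$ on $I$. So \eqref{eq:expand} gives $V(\nu_{m,\sigma})\ge mV(\nu)+\Lambda_\theta+\Lambda'$. Consequently, if $\Lambda_\theta(\sigma)>\Lambda(\sigma)$, then $\nu_{m,\sigma}$ is pinned for all large $m$ of the corresponding parity.

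It remains to refute the assumption that
\begin{equation}\label{eq:absurd}
\Lambda_0(\sigma)=\Lambda_{1/2}(\sigma)=\Lambda(\sigma)\quad\text{for every $\sigma$ with all entries below $\varepsilon$.}
\end{equation}

\emph{Step 2: two measures with the same convolution square.} Fix such a splitting $\sigma^0$. The function $\Lambda$ is concave, being an infimum of affine functions of $\sigma$. For each large $K$ we can thus choose a splitting $\sigma^K$ with entries below $\varepsilon$ and with the following properties:
\begin{itemize}
\item it differs from $\sigma^0$ only in the entries $\sigma_{1,i}$ with $|i|\le K$, and these are positive;
\item $\sum_i|i|\,|\sigma^K_{1,i}-\sigma^0_{1,i}|\le1/K$;
\item $\Lambda$ is differentiable at $\sigma^K$ as a function of these entries, their sum being fixed.
\end{itemize}
Let $r$ vanish outside $I$ and have values in $\Z+\theta$ on $I$. Let $\pi_r$ be the image under $r$ of Lebesgue measure on $I_1$. Consider the direction which adds $1,-2,1$ to $\sigma_{1,i-1},\sigma_{1,i},\sigma_{1,i+1}$. The slope of $\sigma\mapsto\Eol_\sigma(r)$ in this direction is $\frac12(\pi_r*\pi_r)(\{i\})$ plus a constant independent of $r$ and $\theta$, because $r(u)+r(v)$ is an integer on $I_1\times I_1$.

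At a point of differentiability of a concave function, the slopes of affine majorants which nearly touch it are close to its gradient. By \eqref{eq:absurd} we can therefore choose $r_{K,0}$ and $r_{K,1/2}$, of the two respective kinds, such that
\[
\Eol_{\sigma^K}(r_{K,\theta})\le\Lambda(\sigma^K)+1/K,
\]
and such that the convolution squares of their measures $\pi_r$ differ by at most $1/K$ at each integer $i$ with $|i|<K$. By rearrangement we may take them nondecreasing on each $I_k$. By \eqref{eq:lip}, both are minimizing sequences for $\Lambda(\sigma^0)$, and $\Eol_*(r_{K,\theta})$ is bounded.

For $r$ nondecreasing on each $I_k$ put $\varphi_k(t)=A_k+|\{u\in I_k:r(u)\le t\}|$. If $r$ is bounded and vanishes outside $I$, then \eqref{eq:J}, dilated by $m$, and the equality case of \eqref{eq:expand} give
\[
\Eol_*(r)=\int_0^\infty\bigl(J_c(\varphi(-t),\varphi(t))-\min J_c\bigr)dt .
\]
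Here $A\le\varphi(-t)\le\varphi(t)\le B$, and on this compact set $(A,B)$ is the only minimizer. The distance of $(\varphi(-t),\varphi(t))$ from $(A,B)$ is nonincreasing in $t$. A bound on $\Eol_*(r)$ therefore forces this distance to tend to zero uniformly as $t\to\infty$. So the laws of $r_{K,\theta}$ are tight. Along a subsequence, $r_{K,\theta}$ converges a.e.\ to a finite function $r_\theta$ with values in $\Z+\theta$ on $I$. The measures $\pi_\theta=\pi_{r_\theta}$ have mass $B_1-A_1>0$ and satisfy
\begin{equation}\label{eq:square}
\pi_0*\pi_0=\pi_{1/2}*\pi_{1/2}.
\end{equation}

\emph{Step 3: exponential tails.} Let $r=r_\theta$, and let $\varphi$ be as above, with $\varphi_l=0$ for $l\le0$. For bounded $\xi$ vanishing outside $I$, the difference $\Eol_{\sigma^0}(r+\xi)-\Eol_{\sigma^0}(r)$ makes sense when taken under the integral signs. It is nonnegative, by bounded convergence along the minimizing sequence. Take $\xi=\pm\delta\One_Y$ with $Y\subset I_k$ and let $\delta\downarrow0$. For a.e.\ $u\in I_k$ we obtain
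\[
\sum_{j,i}\sigma^0_{j,i}\,\varphi_{j+1-k}\bigl((i-r(u))-\bigr)\le\ln\frac1u\le\sum_{j,i}\sigma^0_{j,i}\,\varphi_{j+1-k}\bigl(i-r(u)\bigr).
\]
Choose $K_0$ larger than all $|i|$ which occur in $\sigma^0$. Use the left inequality on the interval where $r\le-t$, and the right one on the interval where $r>t$. This gives
\[
\varphi(-t)\le e^{-\Psi\varphi(t-K_0)},\qquad\varphi(t)\ge e^{-\Psi\varphi(K_0-t)};
\]
in a coordinate where the interval is empty the inequality is trivial. So the nonnegative vectors $a(t)=\varphi(-t)-A$ and $b(t)=B-\varphi(t)$, which tend to zero as $t\to\infty$, satisfy
\[
a(t)\le(1+o(1))\,A\Psi b(t-K_0),\qquad b(t)\le B\Psi a(t-K_0).
\]
The Hessian at $(A,B)$ is positive definite, which means that the linear map $(a,b)\mapsto(A\Psi b,B\Psi a)$ has spectral radius below $1$. Hence $a(t)$ and $b(t)$ decay exponentially.

The Fourier transforms of $\pi_0$ and $\pi_{1/2}$ are therefore real-analytic. They are positive at the origin, and their squares agree by \eqref{eq:square}. So $\pi_0=\pi_{1/2}$. But these nonzero measures are carried by the disjoint sets $\Z$ and $\Z+\frac12$. This refutes \eqref{eq:absurd}.
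\end{proof}

\begin{cor}
For every $\lambda>e$ there are measures $\mu$ with arbitrarily small atoms for which $\TT$ has no global attractor. In particular, $p$ cannot be replaced in Theorem~\ref{thm:cutoff} by the mass of the largest atom.\qed
\end{cor}

\begin{thm}[\textbf{The $e$-cutoff for the speed}]\label{thm:slow}
If $\lambda\le e$, then $\Delta_n$ decays exponentially for every atomless $\mu$. If $\lambda>e$, then for every sequence $\varepsilon_n\to0$ there is an atomless $\mu$ on $[0,\infty)$ such that $\Delta_n>\varepsilon_n$ for infinitely many $n$, although $\Delta_n\to0$.
\end{thm}
\begin{proof}
The first statement is contained in Theorem~\ref{thm:exp}. Let $\lambda>e$. The weak closure $\overline{\mathcal N}$ of $\mathcal N$, among measures of mass $\lambda$, is nonempty and completely metrizable.

The mass of the largest atom is weakly upper semicontinuous. So the measures whose atoms are all smaller than $1/k$ form an open subset of $\overline{\mathcal N}$. It is dense by Proposition~\ref{prop:split}.

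Next let $D_n(\nu)=\int_0^\infty(\UU_n-\LL_n)e^{-x}dx\le\Delta_n$. Convolution is weakly continuous, so by induction $\UU_n$ and $\LL_n$, as distribution functions, depend weakly continuously on $\nu$. Hence $D_n$ is continuous. For $\nu\in\mathcal N$ we have $\inf_nD_n(\nu)>0$. The open set of $\nu\in\overline{\mathcal N}$ such that $D_n(\nu)>\varepsilon_n$ for some $n\ge k$ thus contains $\mathcal N$, and is dense.

By Baire's theorem some $\nu$ belongs to all these sets. It is atomless, and $\Delta_n\to0$ by Theorem~\ref{thm:cutoff}.
\end{proof}

\begin{rem}
The use of Lemma~\ref{lem:nondeg} enlarges the support, so the proof does not provide a compactly supported example.
\end{rem}

\section{Examples}\label{sec:examples}
When there is only one atom, the frozen map decouples into one-dimensional maps.

\begin{thm}[\textbf{One atom}]\label{thm:one}
Let $\nu_\at=c\,\delta_a$ with $a>0$ and $c=\lambda p$, and let $F\in\Dol$ be any fixed point. Then $\TT$ has a global attractor if and only if $cF(a/2)\le1$, or equivalently $c\,h(a/2)\le e$. Otherwise $\LL<\UU$ on an interval.
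\end{thm}
\begin{proof}
The two conditions are equivalent because $F(a/2)=h(a/2)e^{-cF(a/2)}$. For $x>a$ we have $\Sm G(x)=h(x)$. For $0\le x\le a/2$, the map $\Sm^2$ acts on $u=cG(x)$ by
\[
\vartheta_x(u)=c\,h(x)\,e^{-v},\qquad v=c\,h(a-x)\,e^{-u}.
\]
Its derivative is $c\,h(x)\,ve^{-v}$. Recall that $h$ is continuous and nondecreasing.

If $c\,h(a/2)\le e$, the derivative is smaller than $1$ except at one point at most. So $\vartheta_x$ has one fixed point. Hence $\LL^*=\UU^*$ at $x$, and then also at $a-x$. Theorem~\ref{thm:criterion} applies.

If $u=cF(a/2)>1$, then $\vartheta_{a/2}(u)=u$ and $\vartheta'_{a/2}(u)=u^2>1$. So there are $0<u_1<u<u_2$ with $\vartheta_x(u_1)<u_1$ and $\vartheta_x(u_2)>u_2$ for $x=a/2$, and by continuity for all nearby $x$. At these points $c\LL\le c\LL^*\le u_1<u_2\le c\UU^*\le c\UU$.
\end{proof}

\subsection*{An atom far above the rest of the measure}
Let $0<p\le1$, and let $\mu$ be $p\,\delta_1$ plus $1-p$ times the uniform distribution on $[0,\frac14]$. Here $s=p$ and $h(1/2)=1$. So there is a global attractor if and only if $\lambda p\le e$, and Theorem~\ref{thm:cutoff} is sharp for every $p$.

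For $\lambda p=e$ the values $e\,\TT^n\One(x)$, $\frac14<x<\frac34$, form a nonconstant orbit of the injective map $u\mapsto e^{1-u}$, whose fixed point has multiplier $-1$. The convergence is then not exponential, so Theorem~\ref{thm:exp} is sharp for every $s$.

\subsection*{An atom inside the uniform distribution}
Let $0<a,p<1$, and let $\mu$ be $p\,\delta_a$ plus $1-p$ times the uniform distribution on $[0,1]$. Put $y=\lambda F(1/2)$ and $\gamma=(1-p)(1-a)/2$. Then
\[
\ln\frac{F(1/2)}{F(a/2)}\ge\lambda(1-p)\int_{1/2}^{1-a/2}F\,dx\ge\gamma y,\qquad\text{so}\qquad\lambda pF(a/2)\le p\,ye^{-\gamma y}.
\]
If $p\le e\gamma$, Theorem~\ref{thm:one} gives a global attractor for every $\lambda$, in spite of the atom.

For any $p$ we have $\Psi F(1/2)\le y$, that is, $y\ge\lambda e^{-y}$. Thus $y\to\infty$ as $\lambda\to\infty$, and there is a global attractor for all large $\lambda$. On the other hand $h\ge e^{-\lambda(1-p)}$, so for $p=0.9$ and $\lambda=10$ we get $\lambda p\,h(a/2)\ge9/e>e$. For this measure the attractor exists for small $\lambda$, disappears, and then returns.

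\end{document}
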